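# Optimal Diversity and Convergence Time in Large Population Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Minority Game with $N$ players, $D=2^m$ histories, and random initial preferences of mean square $\rho N$. For binomial preferences, the variance of the decisions is known to scale as $\sigma^2/N\sim1/\rho$. We prove that this law is far from optimal. When most players are committed and a thin group is undecided, the variance falls by a further factor of order $(D/N)\min\{D,\ln N\}$. The result covers fixed $m$, and $D$ up to a small power of $N$. No preference distribution improves on this order if the histories are exogenous or the attractor has period $O(D)$. We also find the limit law of the convergence time for every $m$, and a lower bound on the trade-off between speed and efficiency.

## 1 Introduction

Adaptive players who compete for a resource tend to react together and overshoot. The Minority Game (MG) [1] is the standard model of this effect. When its strategies are simple, the players perform far worse than coin tossing [2].

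Wong, Lim and Luo [3] showed that diverse initial preferences reduce the overshoot. For binomial preferences of variance $R=\rho N$, and for $D\ll\ln N$, they derived
$$\frac{\sigma^2}{N}=\frac{f(\rho)}{2\pi\rho},\qquad f(\rho)\to\frac13\Big(1-\frac1{4D}\Big)\quad(\rho\gg1),\tag{1}$$
where $f$ is of order one. They also found that the convergence time scales as $\sqrt\rho$. Wong, Lim and Gao [4, 5] added the corrections that arise at $\rho\gtrsim N$, and obtained the mean convergence time $(2+\sqrt2)\sqrt\rho$ for $m=1$. They argued that generic preference distributions of width $\sqrt R$ obey the same $1/\rho$ law.

Other work has treated payoffs proportional to the winning margin. There, biased starts reduce the fluctuations [6, 7], and Gaussian and bimodal preferences produce different dynamical transitions [8]. We keep the original payoff, which uses only the identity of the winning side. For this game we know of no earlier determination of the best preference distribution, and of no formula for the convergence time valid for all $m$.

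In this paper we address both questions. With $\alpha=D/N$, we construct preferences of the same diversity $\rho$ for which
$$\frac{\sigma^2}{N}\quad\text{is of order}\quad\frac{\alpha\min\{D,\ln N\}}{\rho}.$$
At fixed memory this improves on Eq. (1) by a factor of order $N$. We then prove a matching lower bound. We also solve the transient for every memory size. For binomial preferences and large $m$, the convergence time is asymptotic to $D\sqrt{2\pi\rho\ln D}$.

## 2 The Minority Game

There are $N$ players, $N$ odd, each deciding $+1$ or $-1$ at every step. The outcome of the step is the minority decision. A history is a string $\mu=(x_1,\dots,x_m)\in\{\pm1\}^m$, and a strategy is a vector in $\{\pm1\}^D$ giving a decision for each history.

Player $i$ holds two strategies $\xi_i,\xi_i'$, drawn independently and uniformly. A strategy gains a virtual point when it prescribes the outcome and loses one otherwise. Each player follows her leading strategy.

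The initial lead of $\xi_i$ over $\xi_i'$ is the *preference* $h_i$. The preferences are independent odd integers with a common distribution $p$, and are independent of the strategies. We say that $p$ has diversity at most $\rho=R/N$ if $\mathbb E h^2\le R$. In [3], $h$ is a sum of $R$ fair signs; we call this the binomial distribution.

Following [5], let $k_\mu(t)$ be the sum of the outcomes that have followed history $\mu$ before time $t$. With $y_i=\xi_i-\xi_i'$, the current lead of $\xi_i$ is $h_i+y_i\cdot k$. The sum of the decisions in response to $\mu$ is then the component $A^\mu(k)$ of
$$A(k)=\Omega+\Psi(k),\qquad \Omega=\tfrac12\sum_i(\xi_i+\xi_i'),\qquad \Psi(k)=\tfrac12\sum_i y_i\,\mathrm{sgn}(h_i+y_i\cdot k).$$
Write $A_t=A^{\mu(t)}(k(t))$, which is odd. The outcome $-\mathrm{sgn}\,A_t$ is added to $k_{\mu(t)}$.

With *real* histories, as in [3], the next history is $(x_2,\dots,x_m,-\mathrm{sgn}\,A_t)$. The history thus walks on the de Bruijn graph. With *exogenous* histories, the $\mu(t)$ are independent and uniform. Histories are real unless stated otherwise.

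The variance $\sigma^2$ is the upper limit, as $T\to\infty$, of the empirical variance of $A_t/2$ over $t<T$. The convergence time $\tau$ is the first time at which $(\mu,k)$ lies on a periodic orbit.

Two facts will be used repeatedly.

- **(F1)** The components of $g_N=-A(0)/\sqrt N$ are independent normalized sums of $N$ fair signs.
- **(F2)** Given all $(y_i,h_i)$, the function $\Psi$ is fixed, and the $\Omega^\mu$ are independent sums of $N_\mu=\#\{i:y_i^\mu=0\}$ fair signs. All $N_\mu$ are at least $N/3$, except with probability $De^{-N/18}$.

Limits are taken as $N\to\infty$, and all parameters may depend on $N$. We write $a\ll b$ for $a/b\to0$, use $C,c$ for absolute positive constants, and put $\ell=\min\{D,\ln N\}$.

## 3 Main Features of the MG

We begin with the physical picture. If $p$ has height $q$ near zero, each step changes $A^\mu$ by about $\lambda=Nq$. The initial imbalance is of order $\sqrt N$, so each $k_\mu$ travels a distance of order $\kappa=\sqrt N/\lambda$. The leads of the players then move by at most about $\kappa\sqrt{D\ell}$. Players with stronger preferences never switch, so their distribution is irrelevant. The binomial distribution spends almost all its width on such players.

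To make this precise, let $r=\beta\kappa\sqrt D$, where
$$2\le\beta\le\ln N,\qquad \beta^2D\to\infty.\tag{2}$$
We say that $p$ has a *flat core* if $|p(h)/q-1|\le\eta$ for all odd $h$ with $|h|\le2r\sqrt\ell$, and
$$\kappa\gg m,\qquad \lambda\gg D^{7/2}\ln N,\qquad \eta\ll D^{-3/2}.\tag{3}$$
These conditions imply $D\le N^{1/7}$ for large $N$.

The steady state is described by independent uniform variables $U_\mu$ on $[0,1]$, with empirical mean $\bar U$, through
$$V=\frac34+\frac3D\sum_\mu(U_\mu-\bar U)^2,\qquad \mathbb EV=1-\frac1{4D}.$$
The transient is described by the operator $G$ and the function $M$ given by
$$(Gk)_{x_1\dots x_m}=\sum_{j=1}^m\frac{x_{m+1-j}}{2^j}\sum_{v\in\{\pm1\}^j}k_{(v,x_1,\dots,x_{m-j})},\qquad M(k)=\max_\mu\big(|k_\mu|-(Gk)_\mu\big).$$

**Theorem 1.** *Let $p$ have a flat core. With probability tending to one, the game reaches an orbit of period $2D$ that uses each edge of the de Bruijn graph once. On a suitable probability space, with $g$ a standard Gaussian vector in $\mathbb R^D$,*
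$$\frac{\sigma^2}{N}=\frac{V+o(1)}{12\kappa^2},\qquad \tau=D\kappa\,\big(M(g)+o(1)\big),\tag{4}$$
*where the errors tend to zero in probability. If $\beta^2D\ge60\ln N$, then also $\mathbb E\sigma^2/N=(1-\frac1{4D}+o(1))/12\kappa^2$. The statements about $\sigma^2$ hold for exogenous histories as well. As $D\to\infty$, both $V\to1$ and $M(g)/\sqrt{\ln D}\to2$ in probability.*

### Committed and undecided players

Given $R$ and $\beta$, let $L$ be the largest odd integer with $L+2\le\sqrt R$. Set
$$\kappa=\frac{L}{2\beta\sqrt{D\ell}},\qquad q=\frac1{\kappa\sqrt N}.$$
Let $p_*(h)=q$ for odd $|h|\le L$, and divide the remaining probability equally between $\pm(L+2)$.

The undecided players, those with $|h|\le L$, form a vanishing fraction of about $2\beta\sqrt{\alpha\ell}$. The committed players resemble the nonadaptive producers of [9], but they obey the same rules as everyone else. We have $|h|\le\sqrt R$ and $\mathbb Eh^2\sim R$. Theorem 1 with $\eta=0$ gives our main result.

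**Corollary 1.** *Assume (2) and $m^2\beta^2D\ell\ll R\ll\beta^2\ell N/(D^6\ln^2N)$. With preferences $p_*$,*
$$\frac{\sigma^2}{N}=\big(V+o(1)\big)\,\frac{\beta^2}{3}\,\frac{\alpha\ell}{\rho}.\tag{5}$$
*With the choice $\beta^2=\max\{4,60\ln N/D\}$, the sample average obeys*
$$\frac{\mathbb E\sigma^2}{N}\le(20+o(1))\,\frac{\alpha\ln N}{\rho}\qquad\text{for}\quad m^2D\ln N\ll R\ll\frac{N}{D^6\ln N}.$$

In Eq. (5) one may take $\beta=2$ if $D\to\infty$. If $D$ is fixed, $\beta$ may diverge arbitrarily slowly.

For example, fix $m$ and let $R\sim N/\ln^2N$. Equation (1) gives $\sigma^2$ of order $N\ln^2N$. The distribution $p_*$ gives $\mathbb E\sigma^2=O(\ln^3N)$ at the same diversity.

### Convergence time

For binomial preferences take $q=p(1)\sim\sqrt{2/\pi R}$, so that $\kappa^2\sim\pi\rho/2$. The ratio $p(h+2)/p(h)=(R-h)/(R+h+2)$ gives $1-h^2/R\le p(h)/q\le1$. Hence $\eta=O(\beta^2D\ell/N)$, and Theorem 1 applies again.

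**Corollary 2.** *For binomial preferences with $m^2\ll\rho\ll N/(D^7\ln^2N)$,*
$$\tau=D\sqrt{\pi\rho/2}\,\big(M(g)+o(1)\big).$$
*If $D\to\infty$, then $\tau\sim D\sqrt{2\pi\rho\ln D}$ in probability.*

As a check, let $m=1$. Then $2M(g)$ is distributed as $|X|+|Y|+2|X^+-Y^+|$, with $X,Y$ independent standard Gaussians. Its mean is $(2\sqrt2+2)/\sqrt\pi$, which reproduces the value $(2+\sqrt2)\sqrt\rho$ of [4]. The variance in Eq. (4) likewise reproduces Eq. (1).

The parameter $\kappa$ cancels from the product $\sigma\tau$. As $D\to\infty$, every distribution with a flat core satisfies
$$\sigma\tau\sim D\sqrt{\tfrac13N\ln D}.\tag{6}$$
Thus $p_*$ reaches a given variance with much less diversity than the binomial distribution, and in the same time.

### Lower bounds

**Theorem 2.** *Let $D\le N^{1/7}$, $\sigma_0>0$ and $2D\le P\le N^{1/5}$. Put $\Lambda=1+\sqrt{\rho/(\alpha\ell)}$ and $\Gamma=\min\{P,4^{P/D}\}$. Let $\mathcal E$ be the event that the game with real histories reaches an orbit of period at most $P$ and has $\sigma\le\sigma_0$.*

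*(a) For exogenous histories and any $p$ of diversity at most $\rho$,*
$$\Pr(\sigma\le\sigma_0)\le\big(C\Lambda\sigma_0/\sqrt N\big)^D+o(1).$$

*(b) For real histories and any $p$ of diversity at most $\rho$,*
$$\Pr(\mathcal E)\le\big(C\Gamma\Lambda\sigma_0/\sqrt N\big)^D+o(1).$$

*(c) For real histories, any $p$ and any $T\ge0$,*
$$\Pr(\mathcal E,\ \tau\le T)\le\big(C\Gamma(1+T/D)\sigma_0/\sqrt N\big)^D+o(1).$$

When $P=O(D)$, as for the attractors of [3] and of Theorem 1, $\Gamma$ is bounded. Parts (a) and (b) then say that $\sigma^2/N$ is at least of order $\min\{1,\alpha\ell/\rho\}$, which matches Eq. (5). Part (c) says that reaching standard deviation $\sigma_0\ll\sqrt N$ takes time at least of order $D\sqrt N/\sigma_0$. This matches Eq. (4) for fixed $m$, and matches Eq. (6) up to $\sqrt{\ln D}$.

## 4 Dynamics of the MG

We now prove Theorem 1. Let $\mathcal B=\{k\in\mathbb Z^D:\|k\|_2\le r\}$ and
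$$\varepsilon=C_0\Big(\sqrt{D^{3/2}\ln N/\lambda}+\eta\sqrt D\Big),$$
with $C_0$ a large constant. By (3), $D\varepsilon\to0$ and $\varepsilon\lambda\ge D\ln N$.

### Linear response

**Lemma 1.** *With probability at least $1-N^{-3}$, all $k,k'\in\mathcal B$ satisfy*
$$\|A(k)-A(k')-\lambda(k-k')\|_\infty\le\varepsilon\lambda\|k-k'\|_\infty.\tag{7}$$
*This event depends only on the $(y_i,h_i)$.*

*Proof.* Fix $\mu$ and $\Delta=k-k'\ne0$. The difference $A^\mu(k)-A^\mu(k')$ is a sum of $N$ independent copies of
$$X=\tfrac12y^\mu\,[\mathrm{sgn}(h+y\cdot k)-\mathrm{sgn}(h+y\cdot k')].$$
We always have $|y\cdot k|\le2r\sqrt D$, and Hoeffding's inequality gives $\Pr(|y\cdot k|>2r\sqrt{\ln N})\le2/N$. So $|y\cdot k|$ and $|y\cdot k'|$ are both at most $2r\sqrt\ell$, except with probability $4/N$.

For such a $y$, exactly $|y\cdot\Delta|/2$ odd values of $h$ make the bracket nonzero. They all lie in the core, and the bracket then equals $2\,\mathrm{sgn}(y\cdot\Delta)$. Hence $\mathbb E[X|y]=\frac q2y^\mu(y\cdot\Delta)(1+\theta\eta)$ with $|\theta|\le1$.

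Now $\mathbb E[y^\mu(y\cdot\Delta)]=2\Delta_\mu$ and $\mathbb E|y\cdot\Delta|\le\sqrt{2D}\|\Delta\|_\infty$. For the exceptional $y$ we use $|X|\le2$ and $|y\cdot\Delta|\le2D\|\Delta\|_\infty$. This gives
$$|N\,\mathbb EX-\lambda\Delta_\mu|\le C(\eta\lambda\sqrt D+D)\|\Delta\|_\infty,\qquad N\,\mathbb EX^2\le C\lambda\sqrt D\,\|\Delta\|_\infty.$$
By Bernstein's inequality, the sum is within $C(\sqrt{\lambda\sqrt D\|\Delta\|_\infty u}+u)$ of its mean, except with probability $2e^{-u}$. There are at most $N^{CD}$ triples $(\mu,k,k')$. Taking $u$ to be a large multiple of $D\ln N$ proves (7). ∎

By (F1), $\mathbb E\exp((g_N^\mu)^2/4)\le\sqrt2$. Since $\beta\ge2$,
$$\Pr\big(\|g_N\|_2>\tfrac34\beta\sqrt D\big)\le2^{D/2}e^{-9\beta^2D/64}\le e^{-\beta^2D/20}.\tag{8}$$
Let $\mathcal G$ be the event that (7) holds and $\|g_N\|_2\le\frac34\beta\sqrt D$. Its probability tends to one.

When (7) holds, the map $w(k)=k-A(k)/\lambda$ is $\varepsilon$-Lipschitz on $\mathcal B$ in the maximum norm. Extend each component to $\mathbb R^D$ by $w_\mu(x)=\min_{k\in\mathcal B}(w_\mu(k)+\varepsilon\|x-k\|_\infty)$. The extension is a contraction, and we call its fixed point $a$. Comparing $w(k)$ with $w(a)=a$, and noting $w(0)=\kappa g_N$, we obtain
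$$\|A(k)/\lambda-(k-a)\|_\infty\le\varepsilon\|k-a\|_\infty\quad(k\in\mathcal B),\qquad \|a-\kappa g_N\|_\infty\le\varepsilon\|a\|_\infty.\tag{9}$$

### Counting the visits

The next identity holds for any sequence of outcomes. Similar conservation arguments are standard for rotor walks [11].

**Lemma 2.** *In a window of $T$ steps with real histories, let $n_\mu$ be the number of visits to $\mu$, and let $\Delta k$ be the change in $k$. Then*
$$|n_\mu-T/D-(G\Delta k)_\mu|\le2.$$
*The left side vanishes if the window starts and ends at the same history. Also $\|Gk\|_\infty\le m\|k\|_\infty$.*

*Proof.* Define $(Qn)_x=\frac12\sum_{v=\pm1}n_{(v,x_1,\dots,x_{m-1})}$ and $(Bk)_x=x_m(Qk)_x$. History $\mu$ is followed by outcome $\pm1$ exactly $(n_\mu\pm\Delta k_\mu)/2$ times. Counting arrivals at each history gives
$$n=Qn+B\Delta k+e,$$
where $e$ is the indicator of the initial history minus that of the final one.

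Iterate this equation $m$ times. Every component of $Q^mn$ equals $T/D$. Since $(Q^{j}Bk)_x=x_{m-j}(Q^{j+1}k)_x$, we have $\sum_{j=0}^{m-1}Q^jB=G$. The error terms obey $\|Q^je\|_\infty\le2^{-j}$. Finally, $G$ is a signed sum of $m$ averages. ∎

### Approach to the fixed point

Work on $\mathcal G$, with $\varepsilon\le1/4$. Suppose that $\|k-a\|_\infty\le d$ at some time, where $d\ge2$. By (9), a visit to $\mu$ moves $k_\mu$ towards $a_\mu$ whenever $|k_\mu-a_\mu|>\varepsilon d$.

It follows that the bound $d$ persists. Moreover, each coordinate enters the interval $|k_\mu-a_\mu|\le\varepsilon d+1$ within $d$ visits, and never leaves it. We call the time until all coordinates have entered a *stage*.

The first stage starts at $k=0$, with $d_0=\max\{\|a\|_\infty,2\}\le2r$. Each coordinate moves monotonically towards its interval and then stays there. Thus $|k_\mu|\le\kappa|g_N^\mu|+2\varepsilon d_0+1$, and
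$$\|k\|_2\le\tfrac34r+\sqrt D\,(4\varepsilon r+1)<r.$$
By induction on time, the trajectory never leaves $\mathcal B$, so the use of (9) is justified. The same estimate places the cube $\lfloor a\rfloor+\{0,1\}^D$ in $\mathcal B$.

By Lemma 2, any $T$ steps include at least $T/D-2md-2$ visits to every history. A stage therefore lasts at most $CmDd$ steps. Since $\varepsilon d+1\le\frac34d$, the durations of successive stages sum geometrically:
$$\text{from }\|k-a\|_\infty\le d,\text{ the game reaches }\|k-a\|_\infty\le2\text{ within }CmDd\text{ steps.}\tag{10}$$
From then on $|A_t|\le3\lambda$. With exogenous histories every history recurs infinitely often, so the same final bounds hold almost surely.

### Position within the final cell

Choose $b$ with $b\gg\sqrt m$, $b\ll\kappa$ and $m\varepsilon b\to0$. This is possible by (3). By Hoeffding's inequality, with probability tending to one,
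$$\|g_N\|_\infty\le b,\qquad \|\Psi(0)\|_\infty\le b\sqrt N.$$
On $\mathcal G$, the first bound gives $d_0\le2\kappa b$. Let $u=a-\lfloor a\rfloor$.

**Lemma 3.** *With probability tending to one, $u\in(2\varepsilon,1-2\varepsilon)^D$. There is a coupling with independent uniform variables in which $D^{-1}\|u-U\|_1\to0$ in probability.*

*Proof.* Condition on values of $(y_i,h_i)$ for which (7) holds, $\|\Psi(0)\|_\infty\le b\sqrt N$, and all $N_\mu\ge N/3$. For $z\in\mathcal B$ with $\|z\|_\infty\le3\kappa b$, put $v(z)=-A(z)/\lambda$ and define
$$E_z^+=\{v(z)\in[-\varepsilon,1+\varepsilon]^D\},\qquad E_z^-=\{v(z)\in(3\varepsilon,1-3\varepsilon)^D\}.$$
By (9), $E^+_{\lfloor a\rfloor}$ holds whenever $\mathcal G$ holds and $\|g_N\|_\infty\le b$. So the union of the $E_z^+$ has probability tending to one.

On $E_z^-$, (9) gives $\|z-a\|_\infty<1$, and then $a-z\in(2\varepsilon,1-2\varepsilon)^D$. Thus $z=\lfloor a\rfloor$, and the events $E_z^-$ are disjoint.

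By (7), $\|\Psi(z)\|_\infty\le5b\sqrt N$. Hence $E_z^+$ confines each $\Omega^\mu$ to a fixed interval of length at most $2\lambda$ inside $[-6b\sqrt N,6b\sqrt N]$. There, neighbouring binomial probabilities have ratio $1+O(b/\sqrt N)$. They are therefore constant across the interval up to a factor $1+O(b/\kappa)$.

Since $\varepsilon\lambda\to\infty$, it follows that $\Pr(E_z^-)\ge(1-CD\varepsilon)\Pr(E_z^+)$. Summing over $z$ shows that the disjoint union of the $E_z^-$ has probability tending to one.

Given $E_z^-$, the components of $v(z)$ are independent by (F2). Their distribution functions are uniformly within $o(1)$ of the uniform one. Couple them to the $U_\mu$ by quantiles, and use $\|u-v(z)\|_\infty\le\varepsilon$. ∎

### The attractor and its variance

Assume now that $u\in(2\varepsilon,1-2\varepsilon)^D$. Once $\|k-a\|_\infty\le2$, Eq. (9) shows that every step is towards $a_\mu$. After one more visit, $k_\mu$ alternates between $\lfloor a_\mu\rfloor$ and $\lfloor a_\mu\rfloor+1$.

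Within $CmD$ steps every history has been visited twice more. From then on, each history is followed by the outcome opposite to the previous one. This is a rotor walk, and we recall the standard proof that it performs an Euler tour [10, Lemma 4.9].

Let $\nu$ be the current history. The last edges taken from the other histories form a tree directed towards $\nu$. Continue until some history is about to be left for the third time, so that no edge has yet been repeated. That history is $\nu$, since any other would have needed three arrivals along two edges. Both edges into $\nu$ have then been used.

The tree edge from $\mu\ne\nu$ is the second edge to be taken from $\mu$. If it has been used, then $\mu$ has been left twice, and so both edges into $\mu$ have been used. Induction along the tree shows that all $2D$ edges have been used once. Hence $(\mu,k)$ has returned to its starting value.

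On this orbit, $A_t/\lambda$ takes the values $-u_\mu+O(\varepsilon)$ and $1-u_\mu+O(\varepsilon)$, each with frequency $1/2D$. The same frequencies hold almost surely for exogenous histories. Therefore
$$\frac{4\sigma^2}{\lambda^2}=\frac14+\frac1D\sum_\mu(u_\mu-\bar u)^2+O(\varepsilon).$$
Lemma 3 and $\lambda^2=N/\kappa^2$ give the first formula in (4).

If $\beta^2D\ge60\ln N$, then $\mathcal G$ fails with probability at most $2N^{-3}$, by Lemma 1 and (8). On $\mathcal G$ we have $\sigma\le3\lambda/2$, and always $\sigma\le N/2$. The formula for $\mathbb E\sigma^2$ follows by bounded convergence.

### The convergence time

Let $\tau_0$ be the end of the first stage. On the attractor $\|k-a\|_\infty<1$, so $\tau\ge\tau_0$. By (10) and the rotor argument,
$$\tau-\tau_0\le CmD(\varepsilon d_0+1).$$

At time $\tau_0$, every history satisfies $n_\mu\ge|k_\mu|$. Equality holds for the last coordinate to enter its interval, because all its steps had the same sign. Lemma 2 therefore gives
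$$|\tau_0/D-M(k(\tau_0))|\le2.$$
The function $M$ is positively homogeneous and $(m+1)$-Lipschitz in the maximum norm. Also $\|k(\tau_0)-\kappa g_N\|_\infty\le2\varepsilon d_0+1$. Hence
$$\Big|\frac{\tau}{D\kappa}-M(g_N)\Big|\le Cm\Big(\varepsilon b+\frac1\kappa\Big)\to0.$$
The $L^1$ Berry–Esseen bound [13] couples each normalized sum $g_N^\mu$ to a standard Gaussian with $\mathbb E|g_N^\mu-g_\mu|\le C/\sqrt N$. Then $\mathbb E|M(g_N)-M(g)|\le CmD/\sqrt N\to0$, which proves the second formula in (4).

### Large memory

The law of large numbers gives $V\to1$. Next, $M(g)$ is the maximum of the $2D$ Gaussian variables
$$\pm g_x-\sum_{j=1}^mx_{m+1-j}(Q^jg)_x.$$
Here $(Q^jg)_x$ averages $g$ over a set $W_j(x)$ of $2^j$ histories, and $W_0(x)=\{x\}$.

Fix $J$ and truncate the sum at $j=J$. Each remainder has standard deviation at most $3\cdot2^{-J/2}$. By the Gaussian union bound, the largest remainder is $O(2^{-J/2}\sqrt{\ln D})$ with probability tending to one.

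If $W_i(x)$ meets $W_j(x)$ with $i<j\le J$, then $x_l=x_{l+j-i}$ for all $l\le m-j$. This leaves at most $2^j$ choices of $x$. So at most $J^22^J$ histories have overlapping sets, and their truncated sums are bounded in probability.

Every other truncated sum has variance $2-2^{-J}$. The union bound shows that their maximum is at most $(2+o(1))\sqrt{\ln D}$.

For the reverse inequality, take the plus sign. Each truncated sum involves fewer than $2^{J+1}$ components of $g$, and each component enters fewer than $2^{J+1}$ sums. We can therefore select $(D-J^22^J)/4^{J+1}$ independent sums of variance $2-2^{-J}$. Their maximum is $(1+o(1))\sqrt{2(2-2^{-J})\ln D}$. Letting $J\to\infty$ completes the proof of Theorem 1. ∎

## 5 Limits of Diversity

We now prove Theorem 2. Weak preferences confine the efficient states to a small region of $k$, and a small region contains too few lattice points to cancel $\Omega$ accurately. We may assume $\sigma_0\le\sqrt N$, since otherwise the bounds are trivial.

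### Counting

An $\ell^1$ ball of radius $Dx$ centred at a lattice point contains at most $(2e(1+x))^D$ lattice points. Condition on $(y_i,h_i)$ with all $N_\mu\ge N/3$. By (F2), each value of $\Omega$ has probability at most $(3/N)^{D/2}$. So for any family $\mathcal F\subset\mathbb Z^D$ determined by the $(y_i,h_i)$, and any $x\ge1$,
$$\Pr\big(\|\Omega+\psi\|_1\le Dx\text{ for some }\psi\in\mathcal F\big)\le|\mathcal F|\,\big(Cx/\sqrt N\big)^D.\tag{11}$$
In our applications the components of $\Omega+\psi$ are odd, so the event is empty when $x<1$.

### Confinement

**Lemma 4.** *Let $\mathbb Eh^2\le R$ and $D\le N^{1/7}$. There is $K_0\le C\sqrt{RD/\ell}$ such that, with probability tending to one uniformly in $p$,*
$$k\cdot A(k)\ge N^{3/4}\|k\|_1\qquad\text{whenever }\|k\|_1>K_0.$$

*Proof.* Call player $i$ *reversed* at $k$ if $h_i+y_i\cdot k$ and $h_i$ have opposite signs. From the definition of $A$,
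$$k\cdot A(k)=k\cdot A(0)+\sum_{i\text{ reversed}}|y_i\cdot k|.\tag{12}$$

To count reversed players we use a block argument of Montgomery-Smith [12]. Let $j=\min\{D,\lfloor\ln N/(10\ln24)\rfloor\}$, so that $j\ge c\ell$ for large $N$. Put $\theta=\sqrt{j/2D}$, and split the histories into $j$ blocks of size at most $2D/j$.

Fix $v$ with $\|v\|_1=1$. The sum $Z$ of $y^\mu v_\mu$ over a block $I$ is symmetric, with $\mathbb EZ^2=2\|v_I\|_2^2$ and $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. The Paley–Zygmund inequality gives $Z\ge\|v_I\|_2\ge\theta\|v_I\|_1$ with probability at least $1/24$. The blocks are independent, so
$$\Pr(y\cdot v\ge\theta)\ge24^{-j}\ge N^{-1/10}.$$

With probability tending to one, at least $N/2$ players have $|h_i|\le2\sqrt R$. Given the preferences, the vectors $\tilde y_i=-\mathrm{sgn}(h_i)\,y_i$ are independent copies of $y$. By Chernoff's bound, at least $N^{9/10}/4$ of these players have $\tilde y_i\cdot v\ge\theta$, except with probability $\exp(-N^{9/10}/16)$.

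Apply this to a $\theta/4$-net of the unit $\ell^1$ sphere, of size at most $(1+8/\theta)^D$. Since $\|\tilde y_i\|_\infty\le2$, for every $k\neq0$ at least $N^{9/10}/4$ of these players satisfy $\tilde y_i\cdot k\ge\theta\|k\|_1/2$. They are all reversed if $\|k\|_1>K_0:=4\sqrt R/\theta$.

Finally, $\|A(0)\|_\infty\le\sqrt N\ln N$ with probability tending to one. Equation (12) then gives
$$k\cdot A(k)\ge\big(\theta N^{9/10}/8-\sqrt N\ln N\big)\|k\|_1.$$
This proves the lemma, because $\theta\ge N^{-1/14}/\sqrt2$. ∎

The ball $\|k\|_1\le K_0$ contains at most $(C\Lambda)^D$ lattice points.

### Exogenous histories

Suppose that $\sigma\le\sigma_0$ and that the event of Lemma 4 holds. For any function $\phi$, the quantities $\phi(A_t)-D^{-1}\sum_\mu\phi(A^\mu(k(t)))$ are bounded martingale differences. Their time averages vanish almost surely.

Apply this to $\phi(x)=x$ and $\phi(x)=x^2$. For large even $T$, with $\bar A$ the mean of $A_t$ over $t<T$, we obtain
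$$\frac1T\sum_{t<T}(A_t-\bar A)^2\le5\sigma_0^2,\qquad \frac1{TD}\sum_{t<T}\|A(k(t))-\bar A\mathbf 1\|_2^2\le5\sigma_0^2.$$
Hence some $k=k(t)$ with $T/2\le t<T$ has $\|A(k)-\bar A\mathbf 1\|_1\le4D\sigma_0$.

Suppose that $|\bar A|>10\sigma_0$. By Chebyshev's inequality, at most $T/20$ outcomes have the sign of $\bar A$. Thus $\mathrm{sgn}(\bar A)\sum_\mu k_\mu\le-2T/5$. For large $T$ this gives both $\|k\|_1>K_0$ and $k\cdot A(k)\le4D\sigma_0\|k\|_1$, contradicting Lemma 4.

So $|\bar A|\le10\sigma_0$, and $\|A(k)\|_1\le14D\sigma_0<N^{3/4}$. Lemma 4 now forces $\|k\|_1\le K_0$. Applying (11) to $\mathcal F=\{\Psi(k):\|k\|_1\le K_0\}$ proves (a).

### Real histories

Consider a periodic orbit with period at most $P$ and $\sigma\le\sigma_0$. By Lemma 2 it visits every history. Its outcomes sum to zero over a period. Hence the mean of $|A_t|$ equals the covariance of $A_t$ and $\mathrm{sgn}\,A_t$, which is at most $2\sigma$. It follows that
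$$\sum_{\text{period}}|A_t|\le2P\sigma_0.\tag{13}$$

Let $S_t$ be the number of players who switch strategy at step $t$, and define
$$\Phi(k)=\Omega\cdot k+\tfrac12\sum_i|h_i+y_i\cdot k|.$$
Consider a step from $k$ to $k'$ at history $\mu$, with outcome $o$. The leads are odd and change by $0$ or $\pm2$. Therefore
$$\Phi(k')-\Phi(k)=\tfrac o2\big(A^\mu(k)+A^\mu(k')\big),\qquad A^\mu(k')-A^\mu(k)=2oS_t.$$
The step thus changes $\Phi$ by $S_t-|A_t|$, and so $\sum S_t=\sum|A_t|$ over a period.

Each switch changes any component of $A$ by at most 2, and every component is observed during the period. Hence every $k$ on the orbit satisfies
$$\|A(k)\|_\infty\le3\sum_{\text{period}}|A_t|\le6P\sigma_0.\tag{14}$$

We now bound, in two ways, the probability that such an orbit meets the ball $\|k\|_1\le K$.

First, (14) and (11) give the bound $(CP(1+K/D)\sigma_0/\sqrt N)^D$.

Second, specify a point of the orbit in the ball, its history, and the next $P$ outcomes. There are at most $D\,2^P(2e(1+K/D))^D$ possibilities. Each determines the points $k(t_\mu)$ at the first visit to each $\mu$. By (13), the vector $\psi^\mu=\Psi^\mu(k(t_\mu))$ satisfies $\|\Omega+\psi\|_1\le2P\sigma_0$. Applying (11) gives the same bound with $P$ replaced by $(P/D)2^{P/D}\le4^{P/D}$.

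The probability is therefore at most
$$\big(C\Gamma(1+K/D)\sigma_0/\sqrt N\big)^D+o(1).$$
For (c), take $K=T$, since $\|k(\tau)\|_1\le\tau$. For (b), Eq. (14) gives $\|A(k)\|_\infty\le6N^{7/10}<N^{3/4}$ for large $N$, so Lemma 4 allows $K=K_0$. This proves Theorem 2. ∎

## 6 Conclusion

The $1/\rho$ law of the Minority Game depends on the shape of the preference distribution. A population with a thin undecided core lowers $\sigma^2/N$ to order $\alpha\min\{D,\ln N\}/\rho$. In the range of Corollary 1, this order is optimal for exogenous histories, and for real histories among attractors of period $O(D)$.

Diversity still has a cost in time. For every memory size, the convergence time is a maximum of explicit linear forms in the initial imbalances. Its product with $\sigma$ is asymptotically independent of the step size.

Several questions remain open. With real histories, our lower bound weakens as the period grows, and we have not excluded more efficient orbits of very long period. A factor $\sqrt{\ln D}$ separates the upper and lower bounds on the convergence time. The proofs also require two strategies per player and $D\le N^{1/7}$, so they do not reach fixed $\alpha$.
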